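\documentclass[12pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
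\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Gr}{Gr}

\title[Mapping class group action via chains]{Mapping class group action on the cohomology of the $\SL_n$ character variety via chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Larsen's theorem that the mapping class group acts with commensurable kernels on the cohomology of the twisted $\SL_n$ character variety and on the first cohomology of the mod $n$ homology cover of the surface. In place of the endoscopic decomposition of Maulik--Shen, we use an elementary induction on chains of coherent sheaves over a single curve.
\end{abstract}

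\maketitle

\section{Introduction}
Let $\Sigma_g$ be a closed oriented surface of genus $g \ge 2$, let $\gamma_p$ be a small loop around a point $p \in \Sigma_g$, and let $n \ge 2$ and $d$ be coprime integers. The mapping class group $\Mod(\Sigma_g \setminus p)$ acts on the twisted character variety
$$M^{\SL} := \{\phi \in \Hom(\pi_1(\Sigma_g \setminus p), \SL_n(\CC)) : \phi(\gamma_p) = e^{2\pi i d/n}\Id_n\}/\PGL_n(\CC).$$
It also acts on the cohomology of the cover $\widetilde{\Sigma}_g^n \to \Sigma_g$ defined by $\pi_1(\Sigma_g) \twoheadrightarrow H_1(\Sigma_g, \ZZ/n)$, through lifts fixing a chosen point above $p$. Our purpose is to give a simpler proof of the following result of Larsen \cite[Theorem 1.1]{Larsen}. (The value $n = 1$ has to be excluded, since $M^{\SL}$ is then a point.)

\begin{theorem} \label{thm: main}
The actions of $\Mod(\Sigma_g \setminus p)$ on $H^*(M^{\SL}, \ZZ)$ and on $H^1(\widetilde{\Sigma}_g^n, \ZZ)$ have commensurable kernels. That is, the intersection of the two kernels has finite index in each.
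\end{theorem}

The proof also compares the algebraic monodromy groups, meaning the identity components of the Zariski closures of the images.

\begin{corollary} \label{cor: main}
The algebraic monodromy groups of $\Mod(\Sigma_g \setminus p)$ on $H^*(M^{\SL}, \QQ)$ and on $H^1(\widetilde{\Sigma}_g^n, \QQ)$ are isomorphic.
\end{corollary}

The second group was determined by Looijenga \cite{Looijenga}, apart from some cases in genus $2$; see \cite[Corollary 1.2]{Larsen}. For the untwisted $\SL_2$ character variety, the role of these covers had been found by Daskalopoulos, Wentworth and Wilkin \cite{DWW}.

Like Larsen, we make $\Sigma_g$ into an algebraic curve $C$ and replace $M^{\SL}$ by the moduli space $\check{M}$ of stable trace-free Higgs bundles on $C$ of rank $n$ and determinant $\cO(dp)$. Larsen then extends to families of curves the endoscopic decomposition of Maulik and Shen \cite{MS}, which rests on support theorems for the Hitchin fibration, the Ng\^o--Yun correspondence and vanishing cycles, and concludes with Markman's theorem on tautological generation \cite{Markman}. We use none of these. An argument of Deligne \cite{K3} reduces the problem to the following statement about one curve, where $C_n \to C$ denotes the cover $\widetilde{\Sigma}_g^n \to \Sigma_g$.

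\begin{theorem} \label{thm: hodge}
For every pointed curve $(C,p)$ of genus $g \ge 2$, the following hold in the category of rational Hodge structures.
\begin{enumerate}[(a)]
    \item A Tate twist of $H^1(C_n)$ is a direct summand of some $H^k(\check{M})$.
    \item Each $H^k(\check{M})$ is a direct summand of a finite direct sum of Tate twists of tensor powers of $H^1(C_n)$.
\end{enumerate}
\end{theorem}

Both parts are proved on the fixed locus of Hitchin's $\GG_m$ action, which is a moduli space of chains of vector bundles. Part (a) holds because $C_n$ is a component of this locus, an observation we take from Fu, Hoskins and Pepin Lehalleur \cite[proof of Proposition 5.7]{FHPL}. The closest earlier result to (b) is the theorem of Hoskins and Pepin Lehalleur that the motive of $\check{M}$ is a direct factor of the motive of a product of \'etale covers of $C$ \cite[Theorem 1.3]{HPL2}. Part (b) is a Hodge-theoretic form of it in which the cover is specified. Their proof builds on \cite{GPHS} and uses wall-crossing for chains, Harder--Narasimhan recursions, small maps, and a formula for the motive of the stack of bundles.

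Our contribution is the route from Theorem \ref{thm: hodge} to Theorem \ref{thm: main}, together with a direct proof of (b) that needs none of those tools. The top weight part of compactly supported cohomology can only shrink on passing to an open subset. We may therefore forget stability and work with the stack of all chains of coherent sheaves, which can be taken apart by removing one kernel at a time. This last step is a simple variant of the Jordan stratifications used to count points by Schiffmann \cite{Schiffmann} and Mozgovoy--Schiffmann \cite{MoS}, and to find generators of the homology of the global nilpotent cone by Sala--Schiffmann \cite{SS}. We prove Theorem \ref{thm: hodge} in \S\ref{sec: hodge} and deduce the statements on the mapping class group in \S\ref{sec: monodromy}.

\section{The Hodge structure of the Higgs moduli space} \label{sec: hodge}
Throughout this section the pointed curve $(C,p)$ is fixed, and cohomology has rational coefficients.

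\subsection{Set-up and notation}
Let $K$ be the canonical bundle and $J := \Pic^0(C)$, written additively. For a scheme or stack $\cX$ with a morphism $\delta: \cX \to J$, we consider the finite \'etale cover
$$\cX_n := \{(x,a) \in \cX \times J : \delta(x) = na\}.$$
For $\cX = C$ and $\delta(x) = \cO(x-p)$ this is the cover $C_n$ above, because the Abel--Jacobi map is an isomorphism on $H_1$.

For a coherent sheaf $F$ on $C$ we put $\delta(F) := \det F \otimes \cO(-(\deg F)p) \in J$. This is additive in short exact sequences. A \emph{chain} of length $s$ is a diagram $F_\bullet = (F_1 \to \cdots \to F_s)$ of coherent sheaves, with no condition on the compositions, and we put $\delta(F_\bullet) := \sum_i \delta(F_i)$. We write $\Coh$ for the stack of coherent sheaves and $\Ch_s$ for the stack of chains of length $s$, allowing all ranks and degrees.

Let $M \supset \check{M}$ be the moduli space of all stable Higgs bundles $(E, \theta)$ of rank $n$ and degree $d$. The group $\GG_m$ acts by scaling $\theta$, with fixed loci $Z \subset M$ and $\check{Z} \subset \check{M}$. We use the following standard description, due to Hitchin and Simpson; see \cite[\S\S 2, 9]{HT} and \cite[\S\S 2.2--2.3, Theorem A.4]{HPL1}.

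\begin{fact} \label{fact: fixed}
\leavevmode
\begin{enumerate}[(a)]
    \item The variety $\check{M}$ is smooth and quasi-projective, and $\check{Z}$ is smooth and projective. The Bia{\l}ynicki-Birula decomposition gives an isomorphism of Hodge structures
    $$H^k(\check{M}) \cong \bigoplus_Y H^{k - 2c_Y}(Y)(-c_Y),$$
    where $Y$ runs over the components of $\check{Z}$ and $c_Y$ is the codimension of the attracting set of $Y$.
    \item A chain $F_\bullet$ of vector bundles of length $n$ defines a Higgs bundle $E = \bigoplus_i F_i \otimes K^{1-i}$, with $\theta$ given by the arrows. This identifies $Z$ with the moduli space of those chains for which $F_1 \ne 0$ and $(E,\theta)$ is stable of rank $n$ and degree $d$. These chains form an open substack $Z \times B\GG_m \subset \Ch_n$.
\end{enumerate}
\end{fact}

\begin{prop}[cf. \cite{FHPL}] \label{prop: component}
The curve $C_n$ is isomorphic to a component of $\check{Z}$.
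\end{prop}

\begin{proof}
Choose $0 < e < n$ with $e \equiv d \pmod n$. For $x \in C$ and a line bundle $L$ of degree $(d-e)/n + (n-1)(g-1)$, consider the chain
$$\underbrace{L = \cdots = L}_{n-e} \hookrightarrow \underbrace{L(x) = \cdots = L(x)}_{e}.$$
The associated bundle $E$ has degree $d$. Its $\theta$-invariant subbundles are the sums $\bigoplus_{i \ge j} F_i \otimes K^{1-i}$, and the degrees of the summands strictly decrease because $2g - 2 > 1$. Hence $(E,\theta)$ is stable. Conversely, a stable chain with these ranks and degrees has nonzero arrows, so it is of this form. Fixing the determinant, we find that
$$Y := \{(x, L) : L^n \cong K^{n(n-1)/2}(dp - ex)\}$$
is open and closed in $\check{Z}$. After translating $L$ by a fixed line bundle, $Y$ becomes the pullback of $n: J \to J$ along $x \mapsto \cO(x-p)^{-e}$. Its monodromy over $C$ is thus $-e$ times that of $C_n$. Since $e$ is a unit modulo $n$, we get $Y \cong C_n$.
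\end{proof}

\subsection{Preparatory lemmas}
Let $\cT$ be the class of pure rational Hodge structures that embed in a finite direct sum of Hodge structures $H^1(C_n)^{\otimes a}(m)$, with $a \ge 0$ and $m \in \ZZ$. Polarizable Hodge structures form a semisimple category. Hence these embeddings split, and $\cT$ is closed under subquotients, tensor products, Tate twists and polarizable extensions.

All our stacks are locally of finite type over $\CC$. Their open substacks of finite type have the form $[X/G]$, with $X$ a separated scheme of finite type and $G$ a product of general linear groups. For $\Coh$ this is the usual Quot scheme presentation, and the property passes to stacks of maps and of exact sequences of sheaves. As in \cite{EG}, one has
$$H^k_c([X/G]) = H_c^{k+2v}((X \times V^\circ)/G)(v),$$
where $V^\circ$ is an open subset of a $v$-dimensional representation of $G$ which is a principal $G$-bundle over a variety and has complement of large codimension. So $H^k_c([X/G])$ is a mixed Hodge structure of weights $\le k$, and the formal properties of $H^*_c$ carry over from schemes. For $\cX$ of finite type, we consider the polarizable pure Hodge structure
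$$P^k(\cX) := \Gr^W_k H^k_c(\cX).$$

\begin{definition}
A stack $\cX$ with a morphism $\delta: \cX \to J$ is \emph{good} if $P^k(\cU_n) \in \cT$ for every $k$ and every open substack $\cU \subset \cX$ of finite type.
\end{definition}

An open substack of a good stack is good by definition. Unless stated otherwise, a stack over $\cX$ is given the composite map to $J$. The next lemma collects well-known weight arguments (compare \cite[\S 7]{Jannsen}).

\begin{lemma} \label{lemma: formal}
\leavevmode
\begin{enumerate}[(a)]
    \item If $\cX$ is of finite type and $P^k(\cX_n) \in \cT$ for all $k$, then $\cX$ is good.
    \item If a closed substack of $\cX$ and its complement are good, then $\cX$ is good.
    \item If $\cY \to \cX$ is projective and surjective and $\cY$ is good, then $\cX$ is good.
    \item If $\cY \to \cX$ is a torsor under a vector bundle, then $\cY$ is good if and only if $\cX$ is.
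    \item If $(\cX, \delta)$ and $(\cX', \delta')$ are good, then so is $(\cX \times \cX', \delta + j\delta' + c)$ for all $j \in \ZZ$ and $c \in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cU$ be open in a stack $\cX$ of finite type. Since $H_c^{k-1}(\cX \setminus \cU)$ has weights $< k$, the localization sequence gives an exact sequence
\begin{equation} \label{eq: localization}
0 \to P^k(\cU) \to P^k(\cX) \to P^k(\cX \setminus \cU).
\end{equation}
Applied to the covers, this proves (a) and (b). For the other parts we may assume that $\cX$ and $\cX'$ are of finite type.

For (c), it suffices to see that a proper surjection of schemes $Y \to X$ induces an injection $P^k(X) \to P^k(Y)$. Extend it to a surjection of compactifications $\overline{Y} \to \overline{X}$. The composite $P^k(X) \to P^k(\overline{X}) \to P^k(\overline{Y})$ is injective by (\ref{eq: localization}) and \cite[Proposition 8.2.5]{Hodge3}, and it factors through $P^k(Y)$.

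Part (d) holds because a torsor under a vector bundle of rank $r$ satisfies $H_c^{k+2r}(\cY_n) \cong H_c^k(\cX_n)(-r)$.

For (e), choose $c' \in J$ with $nc' = c$. The map
$$\cX_n \times \cX'_n \to (\cX \times \cX')_n, \qquad ((x,a),(x',a')) \mapsto ((x,x'), a + ja' + c')$$
is finite and surjective. By the proof of (c) and the K\"unneth formula, $P^k((\cX \times \cX')_n)$ embeds in $\bigoplus_{i} P^i(\cX_n) \otimes P^{k-i}(\cX'_n)$. This is a finite sum of members of $\cT$.
\end{proof}

We also need the standard description of stacks of extensions (compare \cite{GPHS}).

\begin{lemma} \label{lemma: ext}
Let $A$ and $Q$ be flat families of coherent sheaves on $C$, parametrized by a good stack $\cX$. Then the stack $\cE \to \cX$ of extensions $0 \to Q \to F \to A \to 0$ is good.
\end{lemma}

\begin{proof}
We may assume that $\cX$ is of finite type. For $N \gg 0$ there is a resolution $0 \to R \to S \to A \to 0$ by families of vector bundles, where $S = H^0(A(Np)) \otimes \cO(-Np)$ and $\Ext^1(S, Q) = 0$ on every fiber. Since $C$ is a curve, $\Ext^1(R,Q)$ is a quotient of $\Ext^1(S,Q)$, so it vanishes as well. Thus $\Hom(S,Q)$ and $\Hom(R,Q)$ are vector bundles on $\cX$.

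By taking pushouts, a map $R \to Q$ is the same as an extension $F$ together with a lift of $S \to A$ to $F$. Such lifts exist because $\Ext^1(S,Q) = 0$. The total space of $\Hom(R,Q)$ is therefore both a vector bundle over $\cX$ and a $\Hom(S,Q)$-torsor over $\cE$. Now apply Lemma \ref{lemma: formal}(d) twice.
\end{proof}

\subsection{Sheaves and chains}
The cohomology $H^*_c(B\GG_m)$ is a sum of Tate structures. By Lemma \ref{lemma: formal}(a), a point and $B\GG_m$ are therefore good for $\delta = 0$. So is the stack $C \times B\GG_m \subset \Coh$ of sheaves of length one, since its cover is $C_n \times B\GG_m$. We build everything else from these.

\begin{prop} \label{prop: coh}
The stack $\Coh$ is good.
\end{prop}

\begin{proof}
Let $\Coh_r$ parametrize sheaves of rank $r$. It is the increasing union of the open substacks $\Coh_{r,t}$ on which the torsion subsheaf has length at most $t$. We show that $\Coh_{r,t}$ is good by induction on $r$ and, for fixed $r$, on $t$. The stack $\Coh_{0,0}$ is a point.

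Suppose that $r > 0$ and $t = 0$, and let $\cU \subset \Coh_{r,0}$ be open of finite type. For $N \gg 0$, the lines $\ell \subset H^0(F(Np))$ form a projective bundle surjecting onto $\cU$. A nonzero map from a line bundle to a vector bundle is injective. So this projective bundle is the stack of exact sequences
$$0 \to \ell \otimes \cO(-Np) \to F \to A \to 0$$
with $F \in \cU$, which is open in a stack of extensions over $\Coh_{r-1} \times B\GG_m$. It is good by induction and Lemmas \ref{lemma: formal}(e) and \ref{lemma: ext}. Hence $\cU$ is good by Lemma \ref{lemma: formal}(c).

Suppose that $t > 0$. The pairs $Q \subset F$ with $F \in \Coh_{r,t}$ and $Q$ of length one form the stack of extensions over $\Coh_{r,t-1} \times (C \times B\GG_m)$, which is good for the same reasons. As a relative Quot scheme it is projective over $\Coh_{r,t}$, and its image is the complement of $\Coh_{r,0}$. We conclude by Lemma \ref{lemma: formal}(c) and (b).
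\end{proof}

\begin{prop} \label{prop: chains}
The stack $\Ch_s$ is good for every $s \ge 0$.
\end{prop}

\begin{proof}
We use induction on $s$, the stack $\Ch_0$ being a point. Put $F_{s+1} := 0$. For $1 \le j \le s+1$, let $\cU^j \subset \Ch_s$ be the open substack on which the composite $F_1 \to F_j$ is injective. Then $\cU^1 = \Ch_s$, while $\cU^{s+1} = \{F_1 = 0\} \cong \Ch_{s-1}$ is good. So it suffices to show that $\cU^j$ is good if $\cU^{j+1}$ is.

Given $F_\bullet \in \cU^j$, let $Q := \ker(F_1 \to F_{j+1})$. This sheaf injects into each of $F_1, \ldots, F_j$, and the chain
$$A_\bullet := (F_1/Q \to \cdots \to F_j/Q \to F_{j+1} \to \cdots \to F_s)$$
lies in $\cU^{j+1}$. We recover $F_\bullet$ from $A_\bullet$ and the single extension
\begin{equation} \label{eq: extension}
0 \to Q \to F_j \to A_j \to 0,
\end{equation}
since $F_i = F_j \times_{A_j} A_i$ for $i \le j$ and $F_i = A_i$ for $i > j$. Conversely, take any $A_\bullet \in \cU^{j+1}$, any sheaf $Q$ and any extension (\ref{eq: extension}), and define $F_\bullet$ by these formulas. Since $A_1$ injects into $A_j$ and $A_{j+1}$, we get $F_\bullet \in \cU^j$ and $\ker(F_1 \to F_{j+1}) = Q$.

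Let $\cE \to \cU^{j+1} \times \Coh$ be the stack of extensions (\ref{eq: extension}). By Proposition \ref{prop: coh} and Lemmas \ref{lemma: formal}(e) and \ref{lemma: ext}, it is good for the map $\delta(F_\bullet) = \delta(A_\bullet) + j\delta(Q)$.

It remains to compare $\cE$ with $\cU^j$ in families. If the cokernel of $F_1 \to F_{j+1}$ is flat over the base, then $Q$ and the $A_i$ are flat and commute with base change, so the family lifts uniquely to $\cE$. Conversely, for a family coming from $\cE$ this cokernel is that of the fiberwise injective map $A_1 \to A_{j+1}$, hence is flat. Thus $\cE$ is the disjoint union of the strata of the flattening stratification of $\cU^j$ for this cokernel \cite[Theorem 5.13]{Nitsure}, and each stratum is good. An open substack of finite type meets finitely many strata. In any finite union of strata, the one with the largest Hilbert polynomial is closed, by semicontinuity. Repeated use of Lemma \ref{lemma: formal}(b) now shows that $\cU^j$ is good.
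\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hodge}]
Part (a) follows from Proposition \ref{prop: component} and Fact \ref{fact: fixed}(a).

For (b), the open substack $Z \times B\GG_m \subset \Ch_n$ is good by Proposition \ref{prop: chains}. On each of its components, $\delta(E)$ differs from $\delta(F_\bullet)$ by a constant. By Lemma \ref{lemma: formal}(e), with $\cX'$ a point, it is therefore also good for the map $\delta(E)$. For this map we have an isomorphism
$$\check{Z} \times J \xrightarrow{\sim} Z_n, \qquad ((E,\theta), L) \mapsto ((E \otimes L, \theta), L),$$
because fixed Higgs fields are nilpotent, hence trace-free. By the K\"unneth formula, $H^k(\check{Z})(1)$ is a summand of $P^{k-2}(Z_n \times B\GG_m)$. So $H^k(\check{Z}) \in \cT$ for all $k$, and Fact \ref{fact: fixed}(a) gives $H^k(\check{M}) \in \cT$.
\end{proof}

\section{Monodromy} \label{sec: monodromy}
Let $B$ be the moduli space of pointed curves of genus $g$ with symplectic level $3$ structure. It is a smooth connected variety with a universal pointed curve, and $\pi_1(B)$ is a finite index subgroup of $\Mod(\Sigma_g \setminus p)$. The curves $C_n$ form a smooth projective family over $B$ with the section $(p,0)$. Their first cohomology is therefore a polarizable variation of Hodge structure $\WW$, whose monodromy is the action on $H^1(\widetilde{\Sigma}_g^n, \QQ)$.

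The spaces $\check{M}$ are the fibers of a quasi-projective morphism $\check{\mathcal M} \to B$ \cite[Theorem 4.7]{Simpson94}. By resolution of singularities and generic smoothness, over some dense Zariski open set $U \subset B$ this family is the complement of a relative normal crossings divisor in a smooth projective family. In particular it is a fiber bundle over $U$. Being pure, $H^k(\check{M}, \QQ)$ is a quotient of the cohomology of the compactification \cite[Corollaire 3.2.17]{Hodge2}. So these groups form a polarizable variation of Hodge structure $\VV^k$ on $U$. Both $\VV^k$ and $\WW$ contain monodromy-invariant lattices, given by integral cohomology.

The following is Deligne's argument from \cite[Proposition 7.5]{K3}.

\begin{lemma} \label{lemma: deligne}
Let $\VV, \VV'$ be polarizable variations of rational Hodge structure on $U$, of the same weight and containing monodromy-invariant lattices. For $b$ outside a meager subset of $U$, every morphism of Hodge structures $\VV_b \to \VV'_b$ is equivariant for a finite index subgroup of $\pi_1(U,b)$.
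\end{lemma}

\begin{proof}
On the universal cover of $U$, the variation $\Hom(\VV, \VV')$ has countably many flat rational sections. The locus where a given one has type $(0,0)$ is a closed analytic subset. Take $b$ outside the images of those loci that are proper subsets. Then a rational class of type $(0,0)$ at $b$ keeps this type under parallel transport along any path. Hence $\pi_1(U,b)$ preserves the space of such classes, which is the space of morphisms $\VV_b \to \VV'_b$. On this space it preserves a lattice and the polarization, which is definite there. It therefore acts through a finite group.
\end{proof}

\begin{theorem} \label{thm: monodromy}
There are a point $b \in U$ and a finite index subgroup $\Pi \subset \pi_1(U,b)$ with the following property. As representations of $\Pi$, the space $W := \WW_b$ embeds in $V := \bigoplus_k \VV^k_b$, and $V$ embeds in a finite direct sum of tensor powers of $W$. In particular, $\Pi$ has the same kernel on $V$ and on $W$.
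\end{theorem}

\begin{proof}
There are countably many finite direct sums of variations $\WW^{\otimes a}(m)$. By Baire's theorem we can choose $b$ so that Lemma \ref{lemma: deligne} applies, in both directions, to each $\VV^k$ and each such sum that is pure of weight $k$. Theorem \ref{thm: hodge} for the curve over $b$ gives finitely many embeddings of Hodge structures, from whose targets we may discard the summands of the wrong weight. Each embedding is equivariant for a finite index subgroup, and we let $\Pi$ be the intersection of these subgroups.
\end{proof}

\subsection{Return to the character variety}
Finally we identify the monodromy on $V$ with the mapping class group action. A version on a finite cover is proved in \cite[\S 3.1]{Larsen} by way of $\PGL_n$; here we argue directly.

\begin{prop} \label{prop: NAH}
There is an isomorphism $H^*(\check{M}, \QQ) \cong H^*(M^{\SL}, \QQ)$ which is equivariant for $\pi_1(U,b) \to \Mod(\Sigma_g \setminus p)$.
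\end{prop}

\begin{proof}
We first recall the nonabelian Hodge correspondence. Fix a smooth Hermitian metric on $\cO(dp)$ over the universal curve. On a fiber $C$, let $\alpha$ be the form of its Chern connection in the canonical trivialization over $C \setminus p$. For $(E,\theta) \in \check{M}$, identify $\det E$ with $\cO(dp)$. By \cite{Hitchin, Simpson88}, there is a unique Hermitian metric $h$ on $E$ which induces the given metric on $\det E$ and makes
$$D := D_h + \theta + \theta^{*_h}$$
projectively flat, where $D_h$ is the Chern connection. Then $D - \frac{1}{n}\alpha\Id_E$ is a flat $\SL_n$-connection on $C \setminus p$. Its holonomy around $p$ is $e^{2\pi i d/n}\Id_n$, because $\alpha$ has a logarithmic singularity with residue $d$. By \cite{Hitchin, Simpson88, Donaldson, Corlette}, taking holonomy gives a homeomorphism from $\check{M}$ to the twisted character variety of $C \setminus p$; see also \cite[\S 2]{HT}.

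As the curve varies, these character varieties form a flat bundle over $U$, whose monodromy is the mapping class group action on $M^{\SL}$. The maps just described give a map from $\check{\mathcal M}|_U$ to this bundle, and we claim that it is continuous. Locally on the manifold $\check{\mathcal M}|_U$ there is a universal Higgs bundle, and the equation for $h$ depends smoothly on the parameters. Up to a nonzero constant, its linearization at a solution is the Laplacian of $\bar\partial_E + \theta$ acting on trace-free Hermitian endomorphisms. This operator is elliptic and self-adjoint. Its kernel consists of trace-free endomorphisms of $(E,\theta)$, so it is zero by stability. By the implicit function theorem and the uniqueness of $h$, the metric depends smoothly on the parameters, and hence so does the holonomy.

A continuous map of fiber bundles over $U$ which is a homeomorphism on each fiber identifies their local systems of cohomology. This proves the proposition.
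\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} and Corollary \ref{cor: main}]
Since $\pi_1(U) \to \pi_1(B)$ is surjective, the image $\Pi'$ of $\Pi$ has finite index in $\Mod(\Sigma_g \setminus p)$. By Theorem \ref{thm: monodromy} and Proposition \ref{prop: NAH}, the kernels of the actions on $H^*(M^{\SL}, \QQ)$ and $H^1(\widetilde{\Sigma}_g^n, \QQ)$ meet $\Pi'$ in the same subgroup. They are therefore commensurable. The automorphisms of a finitely generated abelian group that become trivial over $\QQ$ form a finite group, so the kernels on integral cohomology have finite index in those on rational cohomology. This proves Theorem \ref{thm: main}.

For the corollary, let $G$ be the Zariski closure of the image of $\Pi$ in $\GL(V) \times \GL(W)$. The embeddings of Theorem \ref{thm: monodromy} are $G$-equivariant, so both projections are injective on $G$. They identify $G$ with the Zariski closures of the images of $\Pi$ in $\GL(V)$ and in $\GL(W)$. Passing from $\Mod(\Sigma_g \setminus p)$ to $\Pi'$ does not change the identity components.
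\end{proof}

\end{document}
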